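\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\had}{\mathrm{had}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PNP}{\mathsf{P}=\mathsf{NP}}

\title{Approximate Turing Kernelization Beyond Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hols, Kratsch, and Pieterse [ESA 2020] proved that every \emph{friendly} graph
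problem has a polynomial $(1+\eps)$-approximate Turing kernel parameterized by
treewidth. We obtain this conclusion for a much smaller parameter and under
weaker hypotheses. The new parameter is the maximum of the Hadwiger number and
the treewidth of the induced subgraphs with optimum below one. We need no
approximation algorithm and no tree decomposition, and our remaining
kernelization hypothesis is necessary as well as sufficient. For all nine
problems studied by Hols et al., the Hadwiger number alone suffices.

For \textsc{Independent Set} parameterized by treewidth $\ell$ we obtain ratio
$r(1+\eps)$ with $\Oh(\ell(\ell/\eps)^{1/r})$ vertices for every integer
$r\geq1$, and show that the limiting exponent $1$ is optimal unless $\PNP$.
Adding weights, or parameterizing by clique-width, rules out every constant ratio
unless all of $\mathsf{MK}[2]$ has polynomial Turing kernels. For
\textsc{Dominating Set} parameterized by treewidth we rule out every constant
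ratio unless $\PNP$.
\end{abstract}

\section{Introduction}

Preprocessing is often what makes an instance of an $\mathsf{NP}$-hard problem
solvable in practice. Parameterized complexity studies it through
\emph{kernelization}: the task is to shrink an instance, in polynomial time, to a
size that depends only on a parameter, preferably polynomially~\cite{kernelbook}.
For width parameters this is usually impossible unless the polynomial hierarchy
collapses~\cite{BDFH}. Two relaxations have therefore received much attention. A
\emph{Turing kernel} may hand many small instances to an oracle~\cite{Binkele},
and a \emph{lossy kernel} may lose a factor in the quality of the
solution~\cite{LPRS}.

Hols, Kratsch, and Pieterse~\cite{HKP} combined the two. Answering a question of
Lokshtanov et al.~\cite{LPRS}, they gave a $(1+\eps)$-approximate Turing kernel
with $\Oh(\ell^2/\eps)$ vertices for \textsc{Independent Set} parameterized by
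treewidth $\ell$. Their general theorem gives polynomial kernels of this kind for
all \emph{friendly} problems. A problem is friendly if (1) its optimum is additive
over disjoint unions, (2) deleting vertices does not raise the optimum and lowers
it only by a bounded amount, (3) it has polynomial $(1+\eps)$-approximate kernels
parameterized by solution value plus treewidth, and (4) it has a suitable
approximation algorithm. Kratsch and Kunz~\cite{KK} later treated domination
problems. They gave kernels for the larger parameter treewidth plus maximum
degree, and lower bounds for treewidth alone.

These algorithms cut the graph at bags of a given tree decomposition. They say
little about planar graphs, for example, whose treewidth can be polynomial in the
number of vertices. We show that small treewidth is far more than is needed.

\subparagraph{Our results}
Call a problem $\cP$ \emph{tame} if it satisfies (1) and (2). Let $\had(G)$ be the
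\emph{Hadwiger number} of $G$, the order of its largest clique minor, and put
\[
\kappa_{\cP}(G):=\max\bigl(\{\had(G)\}\cup
 \{\tw(G')\mid G'\text{ is an induced subgraph of $G$ with }\OPT(G')<1\}\bigr).
\]
Always $\kappa_{\cP}(G)\leq\tw(G)+1$. For \textsc{Feedback Vertex Set}, the graphs
$G'$ are forests, so $\kappa_{\cP}$ is the Hadwiger number and is at most $4$ on
planar graphs.

Our main result, Theorem~\ref{thm:main}, says that a tame problem has polynomial
$(1+\eps)$-approximate Turing kernels parameterized by $\kappa_{\cP}$ \emph{if and
only if} it has them parameterized by solution value plus treewidth. This covers
every friendly problem, removes (4), and weakens (3) to a necessary condition. The
same holds for any other constant ratio. For the parameter treewidth we also
sharpen the size bound of~\cite{HKP}, which no longer depends on the ratio of an
approximation algorithm (Theorem~\ref{thm:tw}). Together with four
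problem-specific arguments, this gives kernels parameterized by the Hadwiger
number for all nine problems of~\cite{HKP} (Corollary~\ref{cor:all}).

For the constant ratios that Lokshtanov et al.\ asked about, we show that the
infimum of the possible size exponents for \textsc{Independent Set} is exactly
$1$, unless $\PNP$ (Theorem~\ref{thm:is}). We do not lower the bound
$\Oh(\ell^2/\eps)$ for ratio $1+\eps$.

We then consider the natural further strengthenings. The second term in
$\kappa_{\cP}$ cannot be dropped, at least for annotated graphs
(Theorem~\ref{thm:planar}). The results do not extend to vertex weights or to
clique-width, under the conjecture of Hermelin et al.~\cite{HKSWW} that
$\mathsf{MK}[2]$-hard problems have no polynomial Turing kernels
(Theorem~\ref{thm:weights}). Finally, Hols et al.\ asked whether
\textsc{Dominating Set} has a polynomial constant-factor approximate Turing
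kernel. The negative answer in~\cite{KK}, which also excludes some growing ratios,
is stated under the Exponential Time Hypothesis. Refutations of that hypothesis
have since been announced (see~\cite{afterETH}). We give a negative answer assuming
only $\mathsf{P}\neq\mathsf{NP}$ (Theorem~\ref{thm:ds}).

The idea of deleting $\eps\cdot\OPT$ vertices to make the treewidth small comes
from the approximation schemes of Fomin et al.~\cite{FLRS} for bidimensional
problems. There the excluded minor is fixed. Here the width must be polynomial in
its size, the running time must be a fixed polynomial, and the problem need not
behave well under contractions.

\subparagraph{Overview}
Section~\ref{sec:prelims} contains definitions and two decomposition lemmas.
Section~\ref{sec:specific} applies them to specific problems.
Section~\ref{sec:meta} proves the general theorem and lists its consequences, and
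Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected, and $[n]=\{1,\dots,n\}$. A vertex set is
\emph{connected} if it induces a connected graph. Throughout, $0<\eps\leq1$. We
often use that $(1-\eps/2)^{-1}\leq1+\eps$.

\subparagraph{Treewidth}
In a rooted tree decomposition, $X_t$ is the bag of node $t$, and $V_t$ is the
union of the bags in the subtree rooted at $t$. There are no edges between
$V_t\setminus X_t$ and $V(G)\setminus V_t$. In polynomial time a decomposition can
be made \emph{nice} without increasing its width~\cite{book}. Then the root and
the leaves have empty bags, and every non-leaf node introduces a vertex, forgets a
vertex, or joins two children with the same bag. A decomposition of width
$\Oh(\tw(G)\sqrt{\log\tw(G)})$ can be computed in polynomial time~\cite{FHL}.

\subparagraph{Approximation, kernelization, and Turing kernelization}
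Solutions have polynomial length. The value $\val(S)$ of a solution is a
non-negative rational that is computable in polynomial time, and $\OPT(G)$ is the
optimum value.

\begin{definition}[\cite{HKP}]
An \emph{$\alpha$-approximate Turing kernel} of size $g$ is a polynomial-time
algorithm with an oracle for the same problem. On an instance with parameter $k$,
its queries have size at most $g(k)$. For every $c\geq1$, if all answers are
$c$-approximate, then its output is $\alpha c$-approximate. The algorithm is not
told $c$.
\end{definition}

We take $g$ non-decreasing, and for unweighted graphs we report the number of
vertices. As in~\cite{HKP}, an instance parameterized by treewidth comes with a
tree decomposition of width $\ell$. For the Hadwiger number and for $\kappa_{\cP}$
we are only given an upper bound, which we assume to be at least $2$.

Parameterizing $\cP$ by solution value plus treewidth is formalized by the
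\emph{capped} problem $\cP^\bot$~\cite{HKP,LPRS}. An instance consists of a graph,
a parameter $m$, and a tree decomposition of width at most $m$. A solution $S$ has
value $\min\{\val(S),m+1\}$. A $c$-approximate solution for $\cP$ is also
$c$-approximate for $\cP^\bot$, so an oracle for $\cP$ serves as one for
$\cP^\bot$. An ordinary approximate kernel yields an approximate Turing kernel
with one query.

\subparagraph{Excluded minors}
Let $G$ have $n$ vertices and $\had(G)\leq h$. We use three facts.
\begin{itemize}
\item $G$ has at most $d_hn$ edges, where
$d_h=\Oh(h\sqrt{\log h})$~\cite{Kostochka,Thomason}.
\item $G$ has an independent set of size at least $n/(2h)$~\cite{DM}.
\item In polynomial time one can partition $V(G)$ into $A,S,B$ with
$|S|\leq(h+1)^{3/2}\sqrt n$, with $|A|,|B|\leq2n/3$, and with no edge between $A$
and $B$~\cite{AST}.
\end{itemize}
The first lemma is the standard recursive use of separators~\cite{Frederickson,LT}.

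\begin{lemma}\label{lem:division}
Given $G$ with $\had(G)\leq h$ and $0<\gamma\leq1$, one can compute in polynomial
time sets $V_1,\dots,V_s\subseteq V(G)$ of size $\Oh(h^3/\gamma^2)$ such that every
clique lies in some $V_i$ and $\sum_i|B_i|\leq\gamma|V(G)|$, where
$B_i:=V_i\cap\bigcup_{j\neq i}V_j$. In particular, $X:=\bigcup_iB_i$ has at most
$\gamma|V(G)|$ vertices, and every component of $G-X$ has $\Oh(h^3/\gamma^2)$
vertices.
\end{lemma}
\begin{proof}
Let $\sigma:=(h+1)^{3/2}$ and $r:=(24\sigma/\gamma)^2$. Starting from $V(G)$,
replace any set with more than $r$ vertices by $A\cup S$ and $B\cup S$, where
$A,S,B$ is its partition as above. Every clique stays inside some set.

We claim that the separators used for a set of size $u\geq r/3$ have total size at
most $\gamma u/2-6\sigma\sqrt u$. For $u\leq r$ none are used, and the bound is
non-negative. Otherwise the two new sets have sizes $u_1,u_2\in[u/3,3u/4]$ with
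$u\leq u_1+u_2\leq u+\sigma\sqrt u$, so $\sqrt{u_1}+\sqrt{u_2}\geq1.39\sqrt u$. By
induction the total is at most
\[
\sigma\sqrt u+\tfrac\gamma2(u+\sigma\sqrt u)-8.34\,\sigma\sqrt u
\leq\gamma u/2-6\sigma\sqrt u.
\]
Thus $\sum_i|V_i|-|V(G)|\leq\gamma|V(G)|/2$. A vertex in $\mu\geq2$ sets contributes
$\mu-1$ to this difference and $\mu\leq2(\mu-1)$ to $\sum_i|B_i|$.
\end{proof}

We will use the following counting device, as in Kim et al.~\cite{Kim}. Fix
$Y\subseteq V(G)$ and start with the edgeless graph $J$ on $Y$. A connected set
$Q\subseteq V(G)\setminus Y$ \emph{can be selected} if it is disjoint from all sets
selected so far and has two neighbors in $Y$ that are non-adjacent in $J$.
Selecting $Q$ adds the edge between one such pair to $J$. Then $J$ is always a
minor of $G$. Hence at most $d_h|Y|$ sets are selected, and cliques of $J$ have at
most $h$ vertices. In particular, there are at most $d_h|Y|$ disjoint connected
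sets outside $Y$ with more than $h$ neighbors in $Y$ each, because all of them can
be selected in turn.

The next lemma replaces $|V(G)|$ in Lemma~\ref{lem:division} by the size of a
modulator to small treewidth. Its first step is the bag marking of~\cite{Kim}.

\begin{lemma}\label{lem:terminals}
Given $G$ with $\had(G)\leq h$, a set $R\subseteq V(G)$, a tree decomposition of
$G-R$ of width at most $\eta$, and $0<\gamma\leq1$, one can compute in polynomial
time a set $X$ with $|X|\leq\gamma|R|$ such that every component of $G-X$ contains
at most $K(h,\eta,\gamma)=\poly(h,\eta,1/\gamma)$ vertices of $R$.
\end{lemma}
\begin{proof}
Make the decomposition nice and process it bottom-up. Let $Z$ be the union of the
bags marked so far. If at node $t$ some component of $G[V_t\setminus Z]$ has more
than $h$ neighbors in $R$, record one such component as a \emph{witness} and mark
$t$.

After $t$ is processed, every connected subset of $V_t\setminus Z$ has at most $h$
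neighbors in $R$. This is clear if $t$ is unmarked. If $t$ is marked, such a set
lies in $V_{t'}$ for a child $t'$, and the statement follows by induction. Once $t$
is marked, a connected set avoiding $R\cup Z$ is contained in $V_t$ or disjoint
from it, so all later witnesses avoid $V_t$. The witnesses are therefore disjoint,
and at most $d_h|R|$ nodes are marked.

Close the set of marked nodes under lowest common ancestors. This at most doubles
it, and each component of the remaining tree is then adjacent to at most two marked
nodes~\cite{kernelbook}. Let $Y$ be the union of $R$ and all marked bags. Then
$|Y|\leq(1+2d_h(\eta+1))|R|$, and every component of $G-Y$ has at most
$b:=h+2\eta+2$ neighbors.

Now select components of $G-Y$, with respect to $Y$, as long as possible. At the
end, any two neighbors of a component are also neighbors of a common
\emph{selected} component. Obtain the minor $G^*$ of $G$ by contracting each
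selected component to a vertex and deleting the others. It has at most
$\lambda|R|$ vertices, where $\lambda:=(1+d_h)(1+2d_h(\eta+1))$. Apply
Lemma~\ref{lem:division} to $G^*$ with $\gamma/(b\lambda)$ to obtain a set $X^*$.
Let $X$ consist of $X^*\cap Y$ and the neighbors of all contracted components in
$X^*$. Then $|X|\leq b|X^*|\leq\gamma|R|$.

Suppose $y,y'\in Y\setminus X$ are adjacent, or are neighbors of the same component
of $G-Y$. In the second case they are neighbors of a selected component, which is
not in $X^*$ because $y\notin X$. In both cases they lie in the same component of
$G^*-X^*$. It follows that the vertices of $Y\supseteq R$ in a component of $G-X$
all lie in one component of $G^*-X^*$. There are $\Oh(h^3b^2\lambda^2/\gamma^2)$ of
them.
\end{proof}

\section{Approximate Turing kernels for specific problems}\label{sec:specific}

We begin with \textsc{Independent Set}, where the pattern is easiest to see. We
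then treat the four problems of~\cite{HKP} for which Section~\ref{sec:meta} does
not give a kernel parameterized by the Hadwiger number.

\subsection{Independent Set}

Part (a) below is the classical argument of Lipton and Tarjan~\cite{LT}. The
layering in (b) is in the spirit of Linial et al.~\cite{LMST}. Chalermsook et
al.~\cite{Chalermsook} use related layerings, with a non-constant loss, to transfer
approximation ratios from the number of vertices to the treewidth.

\begin{theorem}\label{thm:is}
The following hold for \textsc{Independent Set}.
\begin{enumerate}
\item[(a)] Parameterized by Hadwiger number $h$, it has a $(1+\eps)$-approximate
Turing kernel with $\Oh(h^5/\eps^2)$ vertices.
\item[(b)] Parameterized by treewidth $\ell$, it has an $r(1+\eps)$-approximate
Turing kernel with $\Oh(\ell(\ell/\eps)^{1/r})$ vertices, for every integer
$r\geq1$.
\item[(c)] Unless $\PNP$, it has no $\alpha$-approximate Turing kernel with
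$\Oh(\ell^{1-\delta})$ vertices, for any constants $\alpha\geq1$ and $0<\delta<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n:=|V(G)|$.

(a) Lemma~\ref{lem:division} with $\gamma=\eps/(4h)$ gives $X$ with
$|X|\leq\frac\eps2\OPT(G)$. Query each component of $G-X$ and output the union of
the answers.

(b) Let $b:=(2(\ell+1)/\eps)^{1/r}$. While more than $b(\ell+1)$ vertices remain,
take a lowest node $t$ with $|V_t|>b(\ell+1)$, add $X_t$ to a set $U_1$, and remove
$V_t$ from the graph and all bags. Then $|U_1|\leq n/b$, and the components of
$G-U_1$ have at most $b(\ell+1)$ vertices. Repeat this in $G[U_1]$, and so on, to
obtain $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_r$. As
$\OPT(G)\geq n/(\ell+1)$, we have $|U_r|\leq n/b^r\leq\frac\eps2\OPT(G)$. So one of
the $r$ graphs $G[U_{i-1}\setminus U_i]$ has optimum at least
$(1-\eps/2)\OPT(G)/r$. Solve each of them by querying its components, and output
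the best result.

(c) Run such a kernel on an arbitrary graph with the one-bag decomposition. Answer
its queries recursively, and use brute force below a constant size. In each level
the number of vertices drops from $u$ to at most $u^{1-\delta/2}$. Hence the depth
is $\Oh(\log\log n)$, and the total time is
$\prod_{i\geq0}n^{\Oh((1-\delta/2)^i)}=n^{\Oh(1)}$. The ratio is
$\alpha^{\Oh(\log\log n)}=(\log n)^{\Oh(1)}$, whereas ratio $\sqrt n$ is already
$\mathsf{NP}$-hard~\cite{Zuckerman}.
\end{proof}

\subsection{Edge Clique Cover}

Here the task is to cover all edges with as few cliques as possible.

\begin{theorem}\label{thm:ecc}
\textsc{Edge Clique Cover} parameterized by Hadwiger number $h$ has a
$(1+\eps)$-approximate Turing kernel with $\Oh(h^7\log h/\eps^2)$ vertices.
\end{theorem}
\begin{proof}
Delete isolated vertices. Cliques have at most $h$ vertices, so
$|V(G)|\leq h\cdot\OPT(G)$. Apply Lemma~\ref{lem:division} with
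$\gamma=\eps/(hd_h)$, query every $G[V_i]$, and output the union of the answers.
This covers all edges.

Assign each clique of an optimal cover to one set $V_i$ containing it. A clique
that meets $V_i\setminus B_i$ can only be assigned to $V_i$. So the cliques
assigned to $V_i$, together with the edges of $G[B_i]$, cover $G[V_i]$. Thus
$\sum_i\OPT(G[V_i])\leq\OPT(G)+d_h\sum_i|B_i|\leq(1+\eps)\OPT(G)$.
\end{proof}

\subsection{Edge-Disjoint Triangle Packing}

We first pass to an induced subgraph of linear size by a crown argument,
cf.~\cite{MPS}.

\begin{theorem}\label{thm:etp}
\textsc{Edge-Disjoint Triangle Packing} parameterized by Hadwiger number $h$ has a
$(1+\eps)$-approximate Turing kernel with $\Oh(h^5\log h/\eps^2)$ vertices.
\end{theorem}
\begin{proof}
Let $F$ and $U$ be the edges and vertices of a maximal packing. Form the bipartite
graph in which $e\in F$ is adjacent to $v\notin U$ if they span a triangle. Take a
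maximum matching $M$ and a minimum vertex cover $F_1\cup W_1$ of this graph, with
$F_1\subseteq F$ and $W_1\subseteq V(G)\setminus U$. By K\H{o}nig's theorem, all of
$W_1$ is matched, and each $e\in F_1$ is matched to a vertex $M(e)\notin W_1$. Let
$W$ consist of $U$ and the matched vertices, so $|W|\leq6\,\OPT(G)$.

In any packing, a triangle with a vertex $v\notin U\cup W_1$ has its opposite edge
$e$ in $F$, by maximality, and hence in $F_1$. Replace $v$ by $M(e)$ in all such
triangles. Each vertex $M(e)$ then lies in at most one triangle, so the result is a
packing in $G[W]$. Therefore $\OPT(G[W])=\OPT(G)$.

Apply Lemma~\ref{lem:division} to $G[W]$ with $\gamma=\eps/(12d_h)$. Let $G_i$ be
$G[V_i]$ without the edges of $G[B_i]$. These graphs are edge-disjoint, so we may
query each and output the union. At most $d_h\gamma|W|\leq\frac\eps2\OPT(G)$ edges
were removed, and every triangle of $G[W]$ avoiding them lies in some $G_i$. Hence
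$\sum_i\OPT(G_i)\geq(1-\eps/2)\OPT(G)$.
\end{proof}

\subsection{Connected Vertex Cover}

As in~\cite{HKP}, we identify a separator into one vertex and repair connectivity
afterwards. In a connected graph, a vertex cover inducing $p$ components can be
made connected by adding at most $p-1$ vertices: while it is disconnected, some
vertex outside it is adjacent to two of its components.

\begin{theorem}\label{thm:cvc}
For every fixed $\eps$, \textsc{Connected Vertex Cover} parameterized by Hadwiger
number has a polynomial $(1+\eps)$-approximate Turing kernel.
\end{theorem}
\begin{proof}
Let $\delta:=\eps/3$ and $\gamma:=\eps/24$. The problem has a polynomial
$(1+\delta)$-approximate kernel parameterized by solution size~\cite{LPRS}. Suppose
we know a vertex cover of size at most $m$ in a connected graph. Make it connected,
run this kernel and the oracle with parameter $2m$, and keep the better of the two
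solutions. The result is $c(1+\delta)$-approximate, and the query has size
$\poly(m)$.

We may assume that $G$ is connected and has an edge. Compute a vertex cover $R$
with $|R|\leq2\,\OPT(G)$. Apply Lemma~\ref{lem:terminals} with $\eta=0$ to obtain
$X$, and let $K:=\max\{K(h,0,\gamma),1/\gamma\}$. If $|R|\leq K$, we are done by the
first paragraph. Otherwise $X\neq\emptyset$. Greedily group the components of $G-X$
into sets $C_1,\dots,C_s$ with at most $2K$ vertices of $R$ each, and with at least
$K$ in all sets but the last. Then $s\leq2|R|/K\leq2\gamma|R|$.

Obtain $G_i$ from $G[C_i\cup X]$ by identifying $X$ into a vertex $x$. This graph
is connected and has the vertex cover $(R\cap C_i)\cup\{x\}$, so we can compute a
$c(1+\delta)$-approximate solution $S_i$ for it. The set
$X\cup\bigcup_i(S_i\setminus\{x\})$ is a vertex cover of $G$. Each of its components
meets $X$, since $S_i\cup\{x\}$ is connected in $G_i$. Add at most $|X|$ vertices to
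make it connected, and output the result $S$.

Let $S^*$ be optimal for $G$. Every component of $G[S^*\cap C_i]$ has a neighbor in
$X$. If the component is not all of $S^*$, this holds because $S^*$ is connected.
Otherwise it holds because $S^*$ covers the edges at $X$. So
$(S^*\cap C_i)\cup\{x\}$ is a solution for $G_i$, and
\[
|S|\leq2|X|+c(1+\delta)(|S^*|+s)\leq c(1+\delta)(1+8\gamma)|S^*|
\leq c(1+\eps)\OPT(G).\qedhere
\]
\end{proof}

\subsection{Vertex-Disjoint $H$-Packing}

Fix a connected graph $H$ with $p\geq2$ vertices. We seek as many vertex-disjoint
subgraphs isomorphic to $H$ as possible. In this subsection, polynomials may depend
on $H$.

\begin{lemma}\label{lem:packing}
Given $G$ with $\had(G)\leq h$ and $0<\delta\leq1$, one can compute in polynomial
time a set $Y$ with $|Y|\leq\poly(h/\delta)\cdot\OPT(G)$ and
$\OPT(G[Y])\geq(1-\delta)\OPT(G)$.
\end{lemma}
\begin{proof}
Let $\Delta:=(2h)^p$ and $\Lambda:=\lceil p^2\Delta/\delta\rceil$. Let $Y_0$ be the
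vertex set of a maximal packing. We construct $Y_0\subseteq\dots\subseteq Y_p=:Y$.

Given $Y_i$, select connected sets of at most $2p$ vertices with respect to $Y_i$
as long as possible. Let $Z$ be their union and $J$ the resulting graph on $Y_i$.
Then $|Z|\leq2pd_h|Y_i|$. A \emph{piece} of level $i$ consists of a nonempty
connected set $A\subsetneq V(H)$ and an injection $\varphi\colon N_H[A]\to V(G)$ that
preserves the edges incident with $A$, maps $N_H(A)$ into $Y_i$, and maps $A$
outside $Y_i\cup Z$. Its \emph{body} is $\varphi(A)$, its \emph{attachments} are
$\varphi(N_H(A))$, and its \emph{class} is $(i,A,\varphi|_{N_H(A)})$.

No further set can be selected, so the attachments of a piece form a nonempty
clique of $J$. As $J$ is $2d_h$-degenerate, there are at most $\poly(h)|Y_i|$
classes of level $i$. Two bodies through a vertex $v$ together form a connected set
of at most $2p$ vertices. So the attachments of \emph{all} pieces of level $i$ whose
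bodies contain $v$ form one clique of $J$, and these pieces belong to at most
$\Delta$ classes.

For each class, greedily choose up to $\Lambda$ pieces with disjoint bodies as its
\emph{representatives}. Let $Y_{i+1}$ be the union of $Y_i$, $Z$, and these bodies.
Then $|Y_{i+1}|\leq\poly(h/\delta)|Y_i|$, which gives the size bound.

Now take an optimal packing, viewed as a set of embeddings
$\psi\colon V(H)\to V(G)$. For each $\psi$, the $p+1$ sets $\psi^{-1}(Y_i)$ are nested
and nonempty. So we can fix $i<p$ with $\psi^{-1}(Y_i)=\psi^{-1}(Y_{i+1})$. Every
component of $H-\psi^{-1}(Y_i)$ gives a piece of level $i$ whose body avoids
$Y_{i+1}$. Its class must therefore have $\Lambda$ representatives. No class occurs
twice in this way, since the copies are disjoint and attachments are nonempty.
Replace each of these pieces by an independent, uniformly random representative of
its class. Each $\psi$ becomes a homomorphism $\psi'$ from $H$ to $G[Y]$.

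Call a pair $(\psi,w)$ with $w\in V(H)$ \emph{bad} if $\psi'(w)$ lies in a random body
other than the one, if any, that determines $\psi'(w)$. Condition on $\psi'(w)=v$.
At most $p\Delta$ classes have a representative whose body contains $v$, and each
has only one. So the pair is bad with probability at most $p\Delta/\Lambda$. Discard
every $\psi'$ that has a bad pair. The remaining maps are injective and have
disjoint images. The expected fraction discarded is at most
$p^2\Delta/\Lambda\leq\delta$.
\end{proof}

\begin{theorem}\label{thm:packing}
For every fixed connected $H$, \textsc{Vertex-Disjoint $H$-Packing} parameterized
by Hadwiger number $h$ has a $(1+\eps)$-approximate Turing kernel with
$\poly(h/\eps)$ vertices.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:packing} with $\delta=\eps/4$, so that $|Y|\leq\lambda\OPT(G)$
for some $\lambda=\poly(h/\eps)$. Apply Lemma~\ref{lem:division} to $G[Y]$ with
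$\gamma=\delta/\lambda$. Then $|X|\leq\delta\OPT(G)$, and so
$\OPT(G[Y]-X)\geq(1-\eps/2)\OPT(G)$. Query each component of $G[Y]-X$.
\end{proof}

\section{Meta result}\label{sec:meta}

We keep only the two structural conditions from the definition of friendly problems.

\begin{definition}\label{def:tame}
A graph optimization problem $\cP$ is \emph{tame} if the following hold.
\begin{enumerate}
\item If $G$ is the disjoint union of $G_1$ and $G_2$, then
$\OPT(G)=\OPT(G_1)+\OPT(G_2)$. Solutions for $G_1$ and $G_2$ can be combined in
polynomial time into a solution for $G$ whose value is the sum of their values.
\item There is an integer $L\geq1$ such that for all $G$ and $X\subseteq V(G)$,
\[\OPT(G-X)\leq\OPT(G)\leq\OPT(G-X)+L|X|.\]
A solution $S$ for $G-X$ can be \emph{extended} in polynomial time to a solution
for $G$ of value at most $\val(S)+L|X|$ (for minimization) or at least $\val(S)$
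(for maximization).
\end{enumerate}
\end{definition}

Hols et al.\ allow a polynomial $f(|X|)$ in place of $L|X|$. Deleting one vertex at
a time shows that any $L\geq f(1)$ then works. So every friendly problem is tame,
and its capped version has polynomial $(1+\eps)$-approximate kernels.

We first deal with treewidth. Like Hols et al., we repeatedly cut off a subtree of
the decomposition. They locate it with an approximation algorithm and charge the
bag to the \emph{optimum} of the subtree. We locate it with the kernel itself and
charge the bag to the \emph{solution found}.

\begin{theorem}\label{thm:tw}
Let $\cP$ be tame, and let $\cP^\bot$ have an $\alpha$-approximate Turing kernel with
$g(m)$ vertices. Then $\cP$ parameterized by treewidth $\ell$ has a
$(1+\eps)\alpha$-approximate Turing kernel with $g(\lceil2L(\ell+2)/\eps\rceil)$
vertices.
\end{theorem}

In~\cite{HKP} the argument of $g$ is $\varphi(6f(\ell+1)/\eps+f(1),\ell)+\ell$, where
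$\varphi$ is the guarantee of the approximation algorithm.

Both parts of the proof use the following notation. Let
$m:=\lceil2L(\ell+2)/\eps\rceil$ and $a:=\alpha c$. Make the decomposition nice and
put $G_t:=G[V_t\setminus X_t]$. Let $\cK(G_t)$ be the solution returned by the
assumed kernel on $G_t$ with parameter $m$. All our queries are made by these calls.
The graph $G_t$ is empty at a leaf and equals $G$ at the root. At a join node it is
the disjoint union of the graphs of the children. At any other non-leaf node it is
the graph of the child with at most one vertex added.

\begin{proof}[Proof of Theorem~\ref{thm:tw}: Minimization problems]
We compute $a$-approximate solutions $S_t$ for $G_t$ bottom-up, and stop as soon as
one has value above $m/2$. At a leaf we take a solution of value $0$. At any other
node, the solutions of the children have value at most $m/2$. As $L\leq m/2$,
combining or extending them gives a solution for $G_t$ of value at most $m$. Let
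$S_t$ be the better of this solution and $\cK(G_t)$. Then
\[\val(S_t)\leq\min\{\val(\cK(G_t)),m+1\}\leq a\cdot\OPT(G_t).\]

If we never stop, we output the solution at the root. Otherwise $\val(S_t)>m/2$ for
some $t$, and in particular $G_t$ is nonempty. Recursively compute a solution $S'$
for $G-V_t$, combine it with $S_t$ to a solution for $G-X_t$, and extend this to a
solution $S$ for $G$. Since $L|X_t|\leq\eps m/2\leq\eps\,\val(S_t)$, induction gives
\[
\val(S)\leq\val(S')+(1+\eps)\val(S_t)
\leq(1+\eps)a\bigl(\OPT(G-V_t)+\OPT(G_t)\bigr)\leq(1+\eps)a\cdot\OPT(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}: Maximization problems]
For a threshold $\tau>0$, consider the following procedure. Compute $\cK(G_t)$ for
all $t$. If all values are below $\tau$, return the solution at the root. Otherwise
let $t$ be a lowest node with $\val(\cK(G_t))\geq\tau$. Then $G_t$ is nonempty. Let
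$S_t$ be the better of $\cK(G_t)$ and the solution obtained by combining or
extending those of the children. Recursively compute $S'$ for $G-V_t$, combine it
with $S_t$, and extend the result to $G$. For every $\tau$ this returns a solution
in polynomial time.

Suppose that $(m+1)/(2a)\leq\tau\leq(m+1)/a$. For every node $u$ we have
$a\cdot\val(\cK(G_u))\geq\min\{\OPT(G_u),m+1\}$. If $\val(\cK(G_u))<\tau$, then the
left side is below $m+1$, so $\cK(G_u)$ is $a$-approximate for the uncapped problem.
This settles the first case of the procedure. In the second case it applies to the
children of $t$ and yields $\OPT(G_t)\leq a\cdot\val(S_t)+L$. Moreover,
$L(\ell+2)\leq\eps m/2\leq\eps a\tau\leq\eps a\cdot\val(S_t)$. By induction,
\begin{align*}
\OPT(G)&\leq\OPT(G-V_t)+\OPT(G_t)+L(\ell+1)\\
&\leq(1+\eps)a\cdot\val(S')+a\cdot\val(S_t)+L(\ell+2)\\
&\leq(1+\eps)a\bigl(\val(S')+\val(S_t)\bigr).
\end{align*}

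We do not know $a$, so we try $\tau=(m+1)2^{-i}$ for $i=0,1,2,\dots$ and output the
best result. Positive solution values are at least $2^{-p}$, for some $p$ polynomial
in the input size. All thresholds up to $2^{-p}$ thus give the same procedure, and
we may stop after the first of them.
\end{proof}

The next lemma reduces the treewidth and does not depend on the problem. Let
$\nu_z(G)$ be the maximum number of disjoint connected sets that each induce a graph
of treewidth above $z$. We shrink a modulator iteratively, as do Gupta et
al.~\cite{Gupta}.

\begin{lemma}\label{lem:reduce}
Given $G$ with $\had(G)\leq h$, an integer $z\geq2$, and $0<\gamma\leq1$, one can
compute in polynomial time a set $X$ with $|X|\leq\gamma\,\nu_z(G)$ and a tree
decomposition of $G-X$ of width $\poly(h,z,1/\gamma)$.
\end{lemma}
\begin{proof}
Choose $\eta=\Oh(z\sqrt{\log z})$ such that the algorithm of~\cite{FHL} returns width
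at most $\eta$ on all graphs of treewidth at most $z$. Let $K:=K(h,\eta,1/4)\geq1$.
We maintain a set $R$ and a decomposition of $G-R$ of width at most $\eta$, starting
with $R=V(G)$.

Apply Lemma~\ref{lem:terminals} with $1/4$ to obtain a set $X_0$. Call a component of
$G-X_0$ \emph{wide} if the algorithm of~\cite{FHL} returns width above $\eta$ on it.
There are at most $\nu_z(G)$ wide components. Let $R'$ consist of $X_0$ and the
vertices of $R$ in wide components, so $|R'|\leq|R|/4+K\nu_z(G)$. We have a
decomposition of $G-R'$ of width at most $\eta$: use the old one on what remains of
the wide components, and the new ones elsewhere. If $|R'|<|R|$, replace $R$ by $R'$
and repeat.

After at most $|V(G)|$ replacements we have $|R|\leq|R'|$, and hence
$|R|\leq2K\nu_z(G)$. Apply Lemma~\ref{lem:terminals} once more, with $\gamma/(2K)$, to
obtain $X$ with $|X|\leq\gamma\,\nu_z(G)$. For each component of $G-X$, restrict the
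decomposition of $G-R$ to it and add its vertices from $R$ to all bags. The width is
at most $\eta+K(h,\eta,\gamma/(2K))$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cP$ be tame and $\alpha\geq1$. If one of the following has a polynomial
$(1+\eps)\alpha$-approximate Turing kernel for every $\eps>0$, then all three do:
\begin{enumerate}
\item[(i)] $\cP$ parameterized by solution value plus treewidth, that is, $\cP^\bot$;
\item[(ii)] $\cP$ parameterized by treewidth;
\item[(iii)] $\cP$ parameterized by $\kappa=\kappa_{\cP}$.
\end{enumerate}
More precisely, an $\alpha$-approximate Turing kernel with $g(m)$ vertices for (i)
gives a $(1+\eps)\alpha$-approximate Turing kernel with $g((L\kappa/\eps)^{\Oh(1)})$
vertices for (iii), where the exponent is an absolute constant.
\end{theorem}
\begin{proof}
We first prove the last statement. Take $\nu_\kappa(G)$ disjoint connected sets of
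treewidth above $\kappa$. By the definition of $\kappa_{\cP}$, each induces a graph
with optimum at least $1$. Contract each set to a vertex and delete all other
vertices. The resulting minor has an independent set of size at least
$\nu_\kappa(G)/(2\kappa)$. So an induced subgraph of $G$ is the disjoint union of that
many graphs with optimum at least $1$. Since $\cP$ is tame,
\[\nu_\kappa(G)\leq2\kappa\cdot\OPT(G).\]

Apply Lemma~\ref{lem:reduce} with $h=z=\kappa$ and $\gamma=\eps/(8L\kappa)$. We obtain
$X$ with $L|X|\leq\frac\eps4\OPT(G)$ and a decomposition of $G-X$ of width
$(L\kappa/\eps)^{\Oh(1)}$. Solve $G-X$ by Theorem~\ref{thm:tw} with $\eps/4$, and
extend the result to a solution $S$ for $G$. For minimization,
\[\val(S)\leq(1+\tfrac\eps4)\alpha c\cdot\OPT(G-X)+L|X|\leq(1+\eps)\alpha c\cdot\OPT(G).\]
For maximization,
\[(1-\tfrac\eps4)\OPT(G)\leq\OPT(G-X)\leq(1+\tfrac\eps4)\alpha c\cdot\val(S),\]
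and $(1+\eps/4)/(1-\eps/4)\leq1+\eps$.

Thus kernels for (i) give kernels for (iii). These give kernels for (ii), as
$\kappa_{\cP}(G)\leq\tw(G)+1$. A kernel for (ii) also solves (i), provided we can
answer its queries $G'$ with an oracle for $\cP^\bot$. Ask that oracle with parameter
$m':=L|V(G')|\geq\OPT(G')$. For maximization the answer is $c$-approximate. For
minimization, take the better of the answer and a solution of value at most $m'$
obtained by extension from the empty graph.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:all}
Every friendly problem has a polynomial $(1+\eps)$-approximate Turing kernel
parameterized by $\kappa_{\cP}$. The following problems have one parameterized by the
Hadwiger number $h$.
\begin{itemize}
\item With $\poly(h/\eps)$ vertices: \textsc{Independent Set}, \textsc{Vertex Cover},
\textsc{Clique Cover}, \textsc{Feedback Vertex Set}, \textsc{Edge Dominating Set},
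\textsc{Edge Clique Cover}, \textsc{Edge-Disjoint Triangle Packing}, and
\textsc{Vertex-Disjoint $H$-Packing} for fixed connected $H$.
\item With an exponent that depends only on $\eps$: \textsc{Connected Vertex Cover},
\textsc{Disjoint Cycle Packing}, and \textsc{Treewidth-$\eta$-Deletion} for fixed
$\eta$.
\end{itemize}
\end{corollary}
\begin{proof}
The first sentence is Theorem~\ref{thm:main} with $\alpha=1$. The first five listed
problems are friendly, with kernels for $\cP^\bot$ that have $\Oh(m^2)$
vertices~\cite[Section~4.1]{HKP}. For each of them, graphs with optimum $0$ are
forests, so $\kappa_{\cP}\leq h$. The next four are
Theorems~\ref{thm:ecc}, \ref{thm:etp}, \ref{thm:packing}, and~\ref{thm:cvc}.

The last two problems are tame with $L=1$, and their graphs with optimum $0$ have
treewidth at most $1$ and $\eta$, respectively. Parameterized by solution size,
\textsc{Disjoint Cycle Packing} has polynomial $(1+\eps)$-approximate
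kernels~\cite{LPRS}. For \textsc{Treewidth-$\eta$-Deletion}, Sharma and
W{\l}odarczyk~\cite{SW} give a $(1+\eps)$-approximate kernelization protocol with
several queries, whose size has an exponent depending only on $\eps$.
\end{proof}

The last application uses that (i) may be a Turing kernel. Allowing $\alpha>1$ is also
useful. \textsc{Vertex Planarization} is tame and has a polynomial constant-factor
approximate kernel parameterized by solution size~\cite{JW}. It therefore has a
polynomial constant-factor approximate Turing kernel parameterized by treewidth.

\section{Lower bounds}\label{sec:lower}

\subsection{The Hadwiger number alone}

In view of Corollary~\ref{cor:all}, one might hope to replace $\kappa_{\cP}$ by the
Hadwiger number in Theorem~\ref{thm:main}. The proofs in Section~\ref{sec:meta} apply
unchanged to graphs with annotations that are inherited by induced subgraphs. In that
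generality the replacement is impossible.

\begin{theorem}\label{thm:planar}
There are a friendly problem on annotated graphs and an $\eps>0$ such that, unless
$\PNP$, the problem has no $(1+\eps)$-approximate Turing kernel of any size
parameterized by Hadwiger number.
\end{theorem}
\begin{proof}
An instance is a graph with a family of nonempty connected vertex sets, such that each
vertex lies in at most three members. The task is to hit all members with few vertices.
Deleting a vertex removes the members that contain it. The problem is tame with $L=1$,
and taking one vertex per member is a $3$-approximation. If there are more than $3m$
members, all solutions have capped value $m+1$. Otherwise, keep one vertex from each
class of vertices that lie in the same members, and make the graph complete. This is a
$1$-approximate kernel with $\Oh(m^3)$ vertices, so the problem is friendly.

For some $\delta>0$, it is $\mathsf{NP}$-hard to distinguish instances of
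\textsc{3-Dimensional Matching} on $3q$ elements that have a matching of size $q$ from
those with none larger than $(1-\delta)q$~\cite{Petrank}. Draw the incidence graph of
elements and triples in general position, and put a vertex on each crossing. For each
element, create the member consisting of that element and all vertices on its
subdivided edges, including the triples at their ends. The graph is planar, and only
triple vertices lie in three members.

A matching of size $q$ hits all members. Conversely, given a solution, assign each
member to one vertex hitting it. The vertices that receive three members form a
matching, say of size $\mu$. So the solution has at least $\mu+(3q-3\mu)/2$ vertices,
which is at least $(1+\delta/2)q$ if $\mu\leq(1-\delta)q$. On planar graphs, a kernel with
$\eps<\delta/2$ makes queries of constant size. Answering them by brute force
distinguishes the two cases in polynomial time.
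\end{proof}

\subsection{Weights and clique-width}

\textsc{Weighted Independent Set}, with positive integer weights, satisfies all of
Definition~\ref{def:tame} except the bound $\OPT(G)\leq\OPT(G-X)+L|X|$. Its capped
version has a polynomial kernel: a graph with more than $(m+1)^2$ vertices has a greedy
solution of value above $m$, and weights can be truncated at $m+1$. The next theorem
thus shows that this bound cannot be omitted.

\begin{theorem}\label{thm:weights}
Let $\alpha\geq1$ be a constant. Suppose that there is a polynomial
$\alpha$-approximate Turing kernel for \textsc{Weighted Independent Set} with unary
weights parameterized by pathwidth, or for \textsc{Independent Set} parameterized by
clique-width, with a decomposition given in either case. Then \textsc{CNF-Sat}
parameterized by the number of variables, and hence every problem in $\mathsf{MK}[2]$,
has a polynomial Turing kernel.
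\end{theorem}

We lay out the sum-check protocol~\cite{LFKN} along a tree, and use weights to give each
level the same importance. Since an independent set may ignore most levels, we make
every long subsequence of rounds carry a full proof. Such threading of protocols appears
in work of Condon et al.~\cite{CFLS} and Arnon et al.~\cite{ACY}. The final graph is
built as in Feige et al.~\cite{FGLSS}.

We use three tools, all constructible in polynomial time. In the first two,
$0<\theta<1$ is an absolute constant.
\begin{description}
\item[Codes~\cite{Justesen}.] There are binary linear codes of constant rate and
relative distance at least $\theta$.
\item[Assignment testers~\cite{Dinur}.] A circuit with input variables $Y$ can be turned
into a list of constraints of constant arity, on $Y$ and fresh Boolean variables, with
two properties. Every accepted input extends to an assignment satisfying all
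constraints. If an assignment violates at most a $\theta\lambda$ fraction of them, where
$\lambda<1$, then on $Y$ it has relative distance at most $\lambda$ from an accepted input.
\item[Depth-robust graphs~\cite{ABP,BCLS}.] For fixed $\beta>0$ there are digraphs on
$[R]$, with increasing arcs and in-degree $\Oh(\log R)$, in which every set of at least
$\beta R$ vertices contains a directed path on $\lfloor\beta R/2\rfloor$ vertices.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Take a formula with $n\geq2$ variables and $m\leq4^n$ distinct clauses. Repeat clauses so
that they are indexed by $[n]^D$, where $1\leq D\leq2n$ and $n^D\leq nm$. Put
\[
\beta:=1/\lceil4\alpha\rceil,\qquad R:=4(D+1)/\beta,\qquad\Gamma:=n^3DR,\qquad
q:=RD\Gamma/\beta.
\]
All of these are at most $\poly(n)$. Let $\F$ be a prime field with
$\max\{n^D,q\}<|\F|\leq2\max\{n^D,q\}$. Its elements have $\Oh(n)$ bits.

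For $i\in[n]$ and $b\in\{0,1\}$, let $A_{i,b}\colon\F^D\to\F$ be the polynomial of
individual degree below $n$ whose value at $y\in[n]^D$ is $0$ if setting variable $i$ to
$b$ satisfies clause $y$, and $1$ otherwise. For $x\in\{0,1\}^n$ define
\[
P^x_D:=\prod_{i\in[n]}A_{i,x_i},\qquad
P^x_j(y):=\sum_{a\in[n]}P^x_{j+1}(y,a)\quad(0\leq j<D,\ y\in\F^j).
\]
These polynomials have total degree at most $n^2D$. The value $P^x_0$ counts the violated
clauses, so it is zero exactly if $x$ satisfies the formula.

\subparagraph*{The tree}
For $t\in[R]$, the nodes on level $t$ are the sequences
$v=(\rho_1,\dots,\rho_{t-1})\in[q]^{t-1}$. The ancestors of a node are its prefixes. There
are at most $q^R=n^{\Oh(D)}=\poly(nm)$ nodes. Going down the tree, we define polynomial
curves $C_{v,j}\colon\F\to\F^j$ of degree below $nR$, for $j\in[D]$. Let $C_{v,1}$ be the
identity. For $j<D$, choose $C_{v,j+1}$ by interpolation so that
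\[
C_{v,j+1}\bigl((s-1)n+a\bigr)=\bigl(C_{u,j}(\rho_s),a\bigr)
\]
for all $s<t$ and $a\in[n]$, where $u$ is the ancestor of $v$ on level $s$.

A \emph{message} $(x,Q_1,\dots,Q_D)$ consists of $x\in\{0,1\}^n$ and univariate
polynomials of degree at most $\Gamma$. It has $\poly(n)$ bits. At node $v$, we call $Q_j$
\emph{honest} if $Q_j=P^x_j\circ C_{v,j}$. With $u$, $s$, and $v$ as above, a message
$(x,Q_1,\dots,Q_D)$ at $u$ and a message $(x',Q'_1,\dots,Q'_D)$ at $v$ are
\emph{compatible} if
\begin{gather*}
x=x',\qquad\sum_{a\in[n]}Q_1(a)=0,\qquad Q_D(\rho_s)=P^x_D(C_{u,D}(\rho_s)),\\
Q_j(\rho_s)=\sum_{a\in[n]}Q'_{j+1}\bigl((s-1)n+a\bigr)\quad\text{for all }1\leq j<D.
\end{gather*}
If $x$ is satisfying, the honest messages for $x$ are compatible. Compatibility is decided
by a circuit of size $\poly(n)$, because we can precompute the $2n$ values
$A_{i,b}(C_{u,D}(\rho_s))$ in time $\poly(nm)$.

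\begin{claim}\label{claim:sound}
Suppose the formula is unsatisfiable, and fix a message at every node. Then at most a
$\beta$ fraction of the root--leaf paths contain nodes $v_1,\dots,v_{D+1}$, on increasing
levels, such that $v_j$ and $v_{j+1}$ have compatible messages for all $j\in[D]$.
\end{claim}
\begin{proof}
Choose the path at random. Its message on level $s$ is determined before $\rho_s$ is drawn.
So a dishonest polynomial in that message agrees with the honest one at $\rho_s$ with
probability at most $\Gamma/q$. With probability at least $1-RD\Gamma/q=1-\beta$, no such
agreement occurs.

Suppose a path without agreements contains $v_1,\dots,v_{D+1}$ as in the claim. Their
messages share one $x$. At $v_1$, the polynomial $Q_1$ is dishonest, since the honest one
sums to $P^x_0\neq0$. If $Q_j$ is dishonest at $v_j$ and $j<D$, then the last compatibility
equation shows that $Q_{j+1}$ is dishonest at $v_{j+1}$. So $Q_D$ is dishonest at $v_D$,
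which contradicts the third equation for $v_D$ and $v_{D+1}$.
\end{proof}

\subparagraph*{The graph}
Give every node $v$ a block $Y_v$ of Boolean variables, meant to hold the codeword of its
message. If $v$ is on level $t$, it gets $\Oh(\log R)$ lists of constraints. The first list
has, for each variable in $Y_v$, an always-true constraint reading that variable. Next, for
each arc $(s,t)$ of the depth-robust graph, let $u$ be the ancestor of $v$ on level $s$. We
add the list given by the assignment tester for the statement that $Y_u$ and $Y_v$ are
codewords of compatible messages. Repeat all lists cyclically up to the maximum length
$M=\poly(n)$. Let $\xi:=\theta^2/16$, and choose a constant $k$ with $(1-\xi)^k\leq\beta$.

For every node $v$ and tuple $(i_1,\dots,i_k)\in[M]^k$, consider the constraints at these
positions in all lists of $v$. Create one vertex \emph{at $v$} for each assignment to their
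variables that satisfies them all. If $v$ is on level $t$, this vertex has weight $q^{R-t}$.
Two vertices are adjacent if their nodes lie on a common root--leaf path and their
assignments disagree on a variable.

There are at most $M^k2^{\Oh(k\log R)}=\poly(n)$ vertices at each node. So the root--leaf
paths, in lexicographic order, give a path decomposition of width $\poly(n)$. The graph and
its unary weights have size $\poly(nm)$. If the formula is satisfiable, one assignment
satisfies all constraints. It gives an independent set with one vertex per node and tuple,
of weight $W:=Rq^{R-1}M^k$.

\begin{claim}
If the formula is unsatisfiable, every independent set $I$ has weight at most $3\beta W$.
\end{claim}
\begin{proof}
The vertices of $I$ at $v$ have distinct tuples and together define a partial assignment
$\sigma_v$. Fill the unassigned bits of $Y_v$ with zeros, and give $v$ the message with the
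nearest codeword.

Call $v$ \emph{heavy} if $I$ has more than $\beta M^k$ vertices at $v$. Their tuples then use
more than $(1-\xi)M$ positions. So $\sigma_v$ assigns and satisfies all but a $2\xi$ fraction
of each original list of $v$, where the factor $2$ accounts for the cyclic repetition. In
particular, it assigns all but a $2\xi$ fraction of $Y_v$.

Let $u$ be a heavy ancestor of a heavy node $v$, with levels joined by an arc. As $I$ is
independent, $\sigma_u$ and $\sigma_v$ have a common total extension. On $Y_u\cup Y_v$ it is
within distance $2\xi/\theta=\theta/8$ of the codewords of two compatible messages, and hence
within $\theta/4$ on each block. The zero-filled blocks are within $\theta/4+2\xi<\theta/2$ of
these codewords. So the messages given to $u$ and $v$ are compatible.

If a root--leaf path has at least $\beta R$ heavy nodes, depth-robustness yields $D+1$ nodes
as in Claim~\ref{claim:sound}. So this happens on at most a $\beta$ fraction of the paths.
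The weight of $I$ divided by $W$ is the expected fraction of tuples used by $I$ at the node
on a random level of a random path. This node is heavy with probability at most $2\beta$,
and otherwise the fraction is at most $\beta$.
\end{proof}

Since $3\beta W<W/\alpha$, an $\alpha$-approximate solution decides satisfiability. Run the
assumed kernel. Its queries have size $\poly(n)$, so by self-reduction they can be solved
optimally with \textsc{CNF-Sat} queries of size $\poly(n)$. This is a polynomial Turing
kernel for \textsc{CNF-Sat}, which is $\mathsf{MK}[2]$-complete~\cite{HKSWW}.

For clique-width, replace each vertex of weight $w$ by $w$ pairwise non-adjacent twins. The
optimum does not change. Sweeping the path decomposition gives a clique-width expression
with one label for the twins of each vertex in the current bag, and one label for all
forgotten vertices.
\end{proof}

\subsection{Dominating Set}

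Like Kratsch and Kunz~\cite{KK}, we answer the queries with the greedy algorithm. We combine
this with the reduction of Lund and Yannakakis~\cite{LY}, in which the gap can be raised by
any constant factor without changing the parameter.

\begin{theorem}\label{thm:ds}
Unless $\PNP$, \textsc{Dominating Set} has no polynomial constant-factor approximate Turing
kernel parameterized by treewidth, or even by the size of a given vertex cover.
\end{theorem}
\begin{proof}
A \textsc{Label Cover} instance of size $N$ consists of a bipartite graph $(U,V,E)$, an
alphabet $\Sigma$, and maps $\pi_e\colon\Sigma\to\Sigma$, with $|E|,|\Sigma|\leq N$. Labels $a$
for $u\in U$ and $b$ for $v\in V$ satisfy $e=uv$ if $\pi_e(a)=b$. It is $\mathsf{NP}$-hard to
distinguish satisfiable instances from those in which at most a $1/\log^3N$ fraction of the
edges can be satisfied~\cite{DS}.

Let $t:=\lceil C\log N\rceil$ for a constant $C$ chosen below. In time $2^{\Oh(t)}\poly(N)$ we
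can construct a family $\mathcal B\subseteq\{0,1\}^\Sigma$ that contains an extension of every
assignment to at most $4t$ positions~\cite{NSS}. Create a clique on the triples $(w,i,a)$
with $w\in U\cup V$, $i\in[\deg w]$, and $a\in\Sigma$. For all $e=uv\in E$, $i\in[\deg u]$,
$j\in[\deg v]$, and $f\in\mathcal B$, add a vertex adjacent to those $(u,i,a)$ with
$f(\pi_e(a))=1$ and those $(v,j,b)$ with $f(b)=0$. The clique is a vertex cover with at most
$2N^2$ vertices, whatever $C$ is. A satisfying labeling gives a dominating set of size $2|E|$.

Conversely, suppose there is a dominating set of size at most $2t|E|$. Every added vertex has
a neighbor, so we may assume that the set lies in the clique. For each $w$, fix an index $i$
for which the set $L_w$ of chosen labels is smallest. Then
$\sum_{uv\in E}(|L_u|+|L_v|)\leq2t|E|$, so at least half of the edges have $|L_u|+|L_v|\leq4t$.
For such an edge $e$, the set $\pi_e(L_u)$ meets $L_v$. Otherwise some $f\in\mathcal B$ is $0$ on
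$\pi_e(L_u)$ and $1$ on $L_v$, and the corresponding vertex is undominated. Random labels from
the sets $L_w$ thus satisfy an expected fraction of at least $1/(8t^2)$ of the edges. This
exceeds $1/\log^3N$ for large $N$.

Now take a polynomial $\alpha$-approximate Turing kernel. On a query with $s$ vertices the
greedy algorithm has ratio $1+\ln s$. This is at most $C'\log N$, for a constant $C'$ that does
not depend on $C$. With $C:=\alpha C'$, the output has size at most $2t|E|$ on satisfiable
instances. So we distinguish the two cases in polynomial time.
\end{proof}

\section{Conclusion}

For tame problems, solution value plus treewidth, treewidth alone, and $\kappa_{\cP}$ are
equally good parameters for polynomial approximate Turing kernels. For all problems studied
in~\cite{HKP}, an upper bound on the Hadwiger number is enough. Vertex weights and
clique-width are out of reach under the usual conjecture on Turing kernels.

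Three questions remain open. Does \textsc{Independent Set} have a $(1+\eps)$-approximate Turing
kernel with $\Oh(\ell^{2-\delta})$ vertices, for some $\delta>0$ and all fixed $\eps$? Can the
exponent for \textsc{Connected Vertex Cover} be made independent of $\eps$? Does
Theorem~\ref{thm:planar} hold for a natural problem on graphs without annotations?

\end{document}
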